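# A SHORT PROOF OF THE ORACLE INEQUALITY FOR ADAPTIVE PARETO TAIL ESTIMATION

Claude

*Autonomous unpublished manuscript*

Grama and Spokoiny chose the threshold of a Pareto tail approximation by consecutive lack-of-fit tests and proved an oracle inequality for the Kullback–Leibler loss. We give a short proof of their theorem. Above the oracle threshold, every statistic involved is a function of block averages of log-spacings, and one change of measure makes these spacings i.i.d. exponential. The proof also gives a finite sample bound with explicit constants.

**1. Background and outline of the proof.** Consider an i.i.d. sample $X_1,\ldots,X_n$ from a d.f. $F$ with a strictly positive density on its support $[x_0,\infty)$, $x_0\ge0$. Denote its law by $\mathbf P_F$. A threshold is a number $t>0$ with $t\ge x_0$. The excess d.f. over $t$ and the expected number of exceedances are

$$F_t(x)=1-\frac{1-F(tx)}{1-F(t)},\quad x\ge1,\qquad\qquad n_t=n(1-F(t)).$$

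The problem is to estimate $F_t$ by a Pareto d.f. $P_\theta(x)=1-x^{-1/\theta}$, $x\ge1$, without knowing at which threshold this approximation becomes adequate. We use the divergences

$$\mathcal K(P,Q)=\int\log\frac{dP}{dQ}\,dP,\qquad \chi^2(P,Q)=\int\frac{dP}{dQ}\,dP-1.$$

For $a,b>0$ we abbreviate

$$\mathcal K(a,b)=\mathcal K(P_a,P_b)=\frac ab-1-\log\frac ab.$$

The *fitted Pareto index* $\theta_t(F)$ is the minimizer of $\theta\mapsto\mathcal K(F_t,P_\theta)$.

In the terminology of Grama and Spokoiny [6], $F$ has an *accompanying Pareto tail* with tail index function $\theta_t>0$ if $\theta_t$ is continuous in $t$ and $\chi^2(F_t,P_{\theta_t})\to0$ as $t\to\infty$. A sequence of thresholds $\{\tau_n\}$ is *admissible* if there is a constant $\lambda$ such that

$$(1.1)\qquad \chi^2(F_{\tau_n},P_{\theta_{\tau_n}})\le\lambda\frac{\log n}{n_{\tau_n}}\quad\text{for all large }n,\qquad\text{and}\qquad\frac{\log n}{n_{\tau_n}}\to0.$$

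They define an adaptive Hill estimator $\widehat\theta_n$ through a sequence of tests with critical value $\mu\log n$. Their main result [6, Theorem 4.10] states that, if $\theta_t=\theta_t(F)$ and $\{\tau_n\}$ is admissible, then for a suitable constant $\mu$

$$(1.2)\qquad \mathcal K(F_{\tau_n},P_{\widehat\theta_n})=O_{\mathbf P_F}\left(\frac{\log n}{n(1-F(\tau_n))}\right)\qquad\text{as }n\to\infty.$$

For any tail index function, their Theorems 4.8 and 4.9 give the same rate for the divergence of $\widehat\theta_n$ from the nonadaptive estimator at $\tau_n$ and from $\theta_{\tau_n}$. We prove all three statements for the same estimator and under the same assumptions; see Theorem 4.3.

The original proof works under $\mathbf P_F$ and indexes the statistics by thresholds. It bounds a likelihood ratio at a fixed alternative, then passes to the maximized ratio by splitting over the random number of exceedances. It obtains uniformity in the thresholds from a partition of the support into $n^3$ cells [6, Section 7].

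We avoid these steps by conditioning once, on the number of observations above $\tau_n$, and indexing by ranks. The statistics then depend on finitely many nonrandom blocks of spacings. If the excesses are exactly Pareto, these spacings are i.i.d. exponential, and Chernoff's inequality controls all the blocks. A single application of the Cauchy–Schwarz inequality carries the resulting event over to $\mathbf P_F$.

The rest of the argument is deterministic. We halve the selected rank repeatedly until it reaches the controlled blocks. This compares $\widehat\theta_n$ directly with $\theta_{\tau_n}$, without passing through the last accepted estimator or the nonadaptive one.

The individual tools are known, and the contribution is the way they are combined.

- The plan of proving acceptance first and then summing over halved ranks comes from [6]. So do the bound of the test statistic by two likelihood ratios and, in substance, the two lemmas of Section 6.
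- The independence of exponential spacings is due to Rényi [11]. It was used for tail estimation by Hill [7] and for adaptive tail estimation by Boucheron and Thomas [1]. An exponential model also underlies the earlier change-point rule of Grama and Spokoiny [5].
- Proving a bound in the parametric model and transferring it by a change of measure is the "small modeling bias" method. See Spokoiny [12, Section 2.2], where it is applied to volatility estimation under a Kullback–Leibler condition.
- The Kullback–Leibler form of Chernoff's inequality [2] appears in Polzehl and Spokoiny [10].

Every step is proved below, and no result of these papers is assumed. Sections 2 and 3 define the estimators and the selection rule. Section 4 states and proves the theorems, using one exponential bound (Section 5) and two elementary lemmas (Section 6).

**2. The estimators as block averages.** Write $X_{n,1}>\cdots>X_{n,n}$ for the order statistics; ties have probability zero. The Hill estimators are

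$$\widehat h_j=\frac1j\sum_{i=1}^j\log\frac{X_{n,i}}{X_{n,j+1}},\qquad1\le j<n,$$

and we put $\widehat h_0=0$. As in [6, Section 2], the Pareto index is estimated above a threshold $t$, and between $X_{n,j+1}$ and $X_{n,i+1}$, by

$$\widehat\theta_{n,t}=\frac1{\widehat n_t}\sum_{i:\,X_i>t}\log\frac{X_i}t\qquad\text{and}\qquad\widehat g_{i,j}=\frac{j\widehat h_j-i\widehat h_i}{j-i},\quad0\le i<j<n,$$

respectively. Here $\widehat n_t$ counts the observations larger than $t$, and $0/0=0$. In particular $\widehat\theta_{n,X_{n,m}}=\widehat h_{m-1}$.

Fix a threshold $\tau$ and a number $\theta>0$. They enter the analysis only, not the procedure. Set

$$N=\widehat n_\tau,\qquad d=\chi^2(F_\tau,P_\theta),$$

and assume throughout that $d<\infty$. Let $t_i=X_{n,i}$ for $i\le N$, let $t_{N+1}=\tau$, and define the spacings

$$Z_i=i\log\frac{t_i}{t_{i+1}},\qquad1\le i\le N.$$

For $0\le i<j\le N$ put

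$$\bar Z_{i,j}=\frac{Z_{i+1}+\cdots+Z_j}{j-i},\qquad\ell_{i,j}=(j-i)\,\mathcal K(\bar Z_{i,j},\theta).$$

Summation by parts gives $Z_1+\cdots+Z_j=\sum_{i\le j}\log(t_i/t_{j+1})$. Therefore, when $N\ge1$,

$$(2.1)\qquad\widehat\theta_{n,\tau}=\bar Z_{0,N},\qquad\widehat h_j=\bar Z_{0,j},\qquad\widehat g_{i,j}=\bar Z_{i,j}\qquad(0\le i<j<N).$$

**3. Adaptive selection of the threshold.** Rules in the spirit of Lepski [9] for choosing the number of order statistics are studied by Drees and Kaufmann [3], Boucheron and Thomas [1], and Lederer, Sabourin and Taheri [8]. Those results concern other procedures and other assumptions on $F$. The rule considered here is that of [6], which Grama and Jaunâtre [4] later adapted to the Cox model. The theorems of [6] are stated for the grid consisting of all ranks (see Remark 3.1 there), and we use that grid.

3.1. *The test statistic.* Fix $0<\rho,\delta\le1/3$. For $1\le k<m\le n$, the log-likelihood ratio for a change of the Pareto index at $X_{n,k}$, based on the observations above $X_{n,m}$, is

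$$(3.1)\qquad T_{n,m,k}=(m-k)\,\mathcal K(\widehat g_{k-1,m-1},\widehat h_{m-1})+(k-1)\,\mathcal K(\widehat h_{k-1},\widehat h_{m-1}).$$

Both terms are nonnegative, and both are zero for $k=1$. Call the second term $T^{(2)}_{n,m,k}$. The statistic at rank $m\ge2$ is

$$T_{n,m}=\max_{\rho m\le k\le(1-\delta)m}T_{n,m,k}.$$

The range of $k$ always contains $\lceil m/2\rceil$, because $m/3\le\lceil m/2\rceil\le2m/3$ for $m\ge2$.

3.2. *The selection rule.* Fix a starting rank $k_0\ge2$ and a critical value $\mathfrak z>0$. Let $\widehat m_n$ be the first $m\in\{k_0,\ldots,n\}$ with $T_{n,m}>\mathfrak z$, and set

$$(3.2)\qquad\widehat k_n=\mathop{\arg\max}_{\rho\widehat m_n\le k\le(1-\delta)\widehat m_n}T^{(2)}_{n,\widehat m_n,k},\qquad\widehat\theta_n=\widehat h_{\widehat k_n}.$$

If no test rejects, use (3.2) with $\widehat m_n=n$.

Let $M$ be the last rank reached without rejection: $M=\widehat m_n-1$ if some test rejects, and $M=n$ otherwise. We need only two properties of the rule:

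$$(3.3)\qquad T_{n,m}\le\mathfrak z\qquad\text{for }k_0\le m\le M,$$

$$(3.4)\qquad\text{if }\delta M\ge1,\text{ then }\widehat\theta_n=\widehat h_j\text{ for some }j\text{ with }\rho M-1\le j<M.$$

The first holds by definition. The second follows from $\rho M\le\widehat k_n\le(1-\delta)(M+1)<M$.

REMARK 3.1. In [6] the estimator is also written as $\widehat\theta_{n,X_{n,\widehat k_n}}$, which equals $\widehat h_{\widehat k_n-1}$. The algorithmic description there takes $\widehat k_n=n$ when no test rejects, which gives $\widehat h_{n-1}$. Property (3.4) holds for these versions too, so our results cover all of them.

**4. Main results.** The whole argument takes place on the event

$$\Omega=\{N\ge n_\tau/2\}\cap\{\ell_{i,j}\le\mathfrak z/2\text{ for all }0\le i<j\le N\}.$$

4.1. *Acceptance of the oracle threshold.* The event $\Omega$ is likely as soon as $\mathfrak z$ dominates $n_\tau d$ and $\log n$, and on it the procedure does not stop above $\tau$.

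THEOREM 4.1. *On $\Omega$ we have $M\ge N$. Moreover,*

$$(4.1)\qquad\mathbf P_F(\Omega^c)\le\frac4{n_\tau}+(n+1)\exp\left(\frac{n_\tau d}2-\frac{\mathfrak z}4\right).$$

PROOF. Let $2\le k<m\le N$. Write $u=\bar Z_{0,k-1}$, $v=\bar Z_{k-1,m-1}$ and $w=\bar Z_{0,m-1}$, so that $(k-1)u+(m-k)v=(m-1)w$. By (2.1) and (3.1),

$$T_{n,m,k}=\ell_{0,k-1}+\ell_{k-1,m-1}-\ell_{0,m-1},$$

since both sides reduce to $(k-1)\log(w/u)+(m-k)\log(w/v)$. On $\Omega$ the right side is at most $\mathfrak z$. As $T_{n,m,1}=0$, no test with $m\le N$ rejects, and $M\ge N$.

The variable $N$ is binomial with mean $n_\tau$ and variance at most $n_\tau$. Chebyshev's inequality gives $\mathbf P_F(N<n_\tau/2)\le4/n_\tau$. The second term in (4.1) is Proposition 5.1 with $y=\mathfrak z/2$. □

4.2. *A finite sample oracle inequality.* The next statement is deterministic; the probability of the event on which it holds is given by (4.1).

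THEOREM 4.2. *Suppose that $\mathfrak z\ge1$, that $n_\tau\ge2\max(k_0,1/\delta)$, and that*

$$\varepsilon:=\frac{400\,\mathfrak z}{\rho\,n_\tau}\le1.$$

*Then, on $\Omega$,*

$$(4.2)\qquad\mathcal K(a,b)\le\varepsilon\qquad\text{for all }a,b\in\{\widehat\theta_n,\ \widehat\theta_{n,\tau},\ \theta\}.$$

*If $\theta=\theta_\tau(F)$, then on $\Omega$ also*

$$(4.3)\qquad\mathcal K(F_\tau,P_{\widehat\theta_n})\le\min_{a>0}\mathcal K(F_\tau,P_a)+\varepsilon\le d+\varepsilon.$$

PROOF. Put $\nu=\rho n_\tau/4$ and $\eta=\sqrt{\mathfrak z/\nu}$. Then $\varepsilon=(10\eta)^2$, so $\eta\le1/10$ and $\nu\ge100$. On $\Omega$, Theorem 4.1 gives

$$M\ge N\ge n_\tau/2\ge\max(k_0,1/\delta).$$

By (3.4), $\widehat\theta_n=\widehat h_{j_0}$ for some $j_0$ with $\rho N-1\le j_0<M$.

Define $j_r=\lfloor j_{r-1}/2\rfloor$, and stop at the first $s\ge0$ with $j_s<N$. Either $s=0$ or $j_s\ge(N-1)/2$. In both cases $j_s\ge\rho N-1\ge2\nu-1\ge\nu$. Hence

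$$j_r\ge2^{s-r}\nu,\qquad0\le r\le s.$$

For $1\le r\le s$, the rank $m=j_{r-1}+1$ satisfies $k_0\le m\le M$, and $j_r+1=\lceil m/2\rceil$ lies in its testing range. By (3.3), the second term of (3.1) with $k=j_r+1$ is at most $\mathfrak z$. Thus

$$\mathcal K(\widehat h_{j_r},\widehat h_{j_{r-1}})\le\frac{\mathfrak z}{j_r}\le2^{r-s}\eta^2.$$

Since $j_s<N$, (2.1) and the definition of $\Omega$ give

$$\mathcal K(\widehat h_{j_s},\theta)\le\frac{\mathfrak z}{2j_s}\le\eta^2,\qquad\mathcal K(\widehat\theta_{n,\tau},\theta)\le\frac{\mathfrak z}{2N}\le\frac{\eta^2}4.$$

All these divergences are below $1/4$. Applying Lemma 6.1(i) to each and adding the logarithms along the chain, we obtain

$$\left|\log\frac{\widehat\theta_n}\theta\right|\le2\eta\left(1+\sum_{i\ge0}2^{-i/2}\right)\le9\eta,\qquad\left|\log\frac{\widehat\theta_{n,\tau}}\theta\right|\le\eta.$$

So $|\log(a/b)|\le10\eta\le1$ for all $a,b$ in (4.2), and Lemma 6.1(ii) proves (4.2).

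If $\theta=\theta_\tau(F)$, Lemma 6.2 gives

$$\mathcal K(F_\tau,P_{\widehat\theta_n})=\mathcal K(F_\tau,P_\theta)+\mathcal K(\theta,\widehat\theta_n)$$

and $\mathcal K(F_\tau,P_\theta)\le d$. Together with (4.2), this proves (4.3). □

4.3. *Rates of convergence.* We now deduce Theorems 4.8, 4.9 and 4.10 of [6]. The parameters $\rho$, $\delta$ and $k_0$ are fixed.

THEOREM 4.3. *Let $F$ have an accompanying Pareto tail with tail index function $\theta_t$, and let $\{\tau_n\}$ be admissible, with constant $\lambda$ in* (1.1). *Take $\mathfrak z=\mu\log n$ with any $\mu>4+2\lambda$, and put $C=\lambda+400\mu/\rho$. Then, with $\mathbf P_F$-probability tending to one,*

$$\max\left\{\mathcal K(\widehat\theta_n,\widehat\theta_{n,\tau_n}),\ \mathcal K(\widehat\theta_n,\theta_{\tau_n})\right\}\le\frac{C\log n}{n(1-F(\tau_n))}.$$

*If $\theta_t=\theta_t(F)$, then also, with $\mathbf P_F$-probability tending to one,*

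$$\mathcal K(F_{\tau_n},P_{\widehat\theta_n})\le\frac{C\log n}{n(1-F(\tau_n))}.$$

*In particular,* (1.2) *holds.*

PROOF. Take $\tau=\tau_n$ and $\theta=\theta_{\tau_n}$. By (1.1), $n_\tau\to\infty$ and $\varepsilon\to0$, so the hypotheses of Theorem 4.2 hold for large $n$. For large $n$ we also have $n_\tau d\le\lambda\log n$. Hence $d+\varepsilon\le C\log n/n_\tau$, and (4.1) gives

$$\mathbf P_F(\Omega^c)\le\frac4{n_\tau}+(n+1)\,n^{\lambda/2-\mu/4}\to0.$$

The assertions follow from (4.2) and (4.3). □

REMARK 4.4. The condition $\mu>4+2\lambda$ improves on the value $32+2\lambda e^\lambda$ given in [6, Remark 4.7]. The proof uses no property of $F$ beyond (1.1) and the standing assumptions. It also allows $k_0$ to grow with $n$, provided $k_0\le n_{\tau_n}/2$.

**5. Proof of the exponential bound.** In the following statement, a maximum over the empty set is zero.

PROPOSITION 5.1. *For every $y>0$,*

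$$\mathbf P_F\left(\max_{0\le i<j\le N}\ell_{i,j}>y\right)\le(n+1)\exp\left(\frac{n_\tau d-y}2\right).$$

PROOF. Call the event $A$, and condition on $N$. We may assume $N\ge1$. The $N$ excesses $X_i/\tau>1$, listed in their order of occurrence, are then i.i.d. with d.f. $F_\tau$, and $A$ depends only on them. Let $\mathbf Q$ be the law under which they are i.i.d. with d.f. $P_\theta$ instead.

Under $\mathbf Q$ the variables $E_i=\log(t_i/\tau)$, $i\le N$, form an ordered exponential sample. Their joint density is $N!\,\theta^{-N}\exp(-\sum E_i/\theta)$ on the cone $E_1>\cdots>E_N>0$. The linear map $Z_i=i(E_i-E_{i+1})$, with $E_{N+1}=0$, sends this cone onto $(0,\infty)^N$, has determinant $N!$, and preserves the sum of the coordinates. So $Z_1,\ldots,Z_N$ are i.i.d. exponential with mean $\theta$.

Fix a block $i<j$, and write $l=j-i$ and $S=\bar Z_{i,j}$. For $a>0$ the likelihood ratio

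$$\Lambda_a=\exp\left\{l\log\frac\theta a+l\left(\frac1\theta-\frac1a\right)S\right\}$$

has $\mathbf Q$-mean one, and it equals $e^{l\mathcal K(a,\theta)}$ when $S=a$. Let $a_-<\theta<a_+$ be the two solutions of $l\mathcal K(a,\theta)=y$. If $\ell_{i,j}>y$, then $S<a_-$ or $S>a_+$, and accordingly $\Lambda_{a_-}>e^y$ or $\Lambda_{a_+}>e^y$. Markov's inequality gives $\mathbf Q(\ell_{i,j}>y)\le2e^{-y}$. There are $N(N+1)/2$ blocks, so

$$\mathbf Q(A)\le(n+1)^2e^{-y}.$$

The density of $F_\tau^{\otimes N}$ with respect to $\mathbf Q$ has second moment $(1+d)^N$ under $\mathbf Q$. By the Cauchy–Schwarz inequality,

$$\mathbf P_F(A\mid N)\le(1+d)^{N/2}\,\mathbf Q(A)^{1/2}\le(1+d)^{N/2}(n+1)e^{-y/2}.$$

It remains to average over the binomial variable $N$:

$$\mathbf E_F(1+d)^{N/2}\le\left(\mathbf E_F(1+d)^N\right)^{1/2}=\left(1+\frac{n_\tau d}n\right)^{n/2}\le e^{n_\tau d/2}.\qquad\square$$

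**6. Auxiliary statements.**

LEMMA 6.1. *Let $a,b>0$ and $u=\log(a/b)$.*

(i) *If $\mathcal K(a,b)\le1/4$, then $|u|\le2\sqrt{\mathcal K(a,b)}$.*

(ii) *If $|u|\le1$, then $\mathcal K(a,b)\le u^2$.*

PROOF. We have

$$\mathcal K(a,b)=e^u-1-u=u^2\int_0^1(1-s)e^{su}\,ds.$$

The integral increases with $u$, and it equals $1/e$ at $u=-1$ and $e-2$ at $u=1$. Hence $u^2/4\le\mathcal K(a,b)\le u^2$ for $|u|\le1$. On each half-line $e^u-1-u$ increases with $|u|$, so $|u|>1$ forces $\mathcal K(a,b)>1/4$. □

LEMMA 6.2. *If $d=\chi^2(F_\tau,P_\theta)<\infty$, then $\mathcal K(F_\tau,P_\theta)\le d$, and for every $a>0$*

$$\mathcal K(F_\tau,P_a)=\mathcal K(F_\tau,P_{\theta_\tau(F)})+\mathcal K(\theta_\tau(F),a).$$

PROOF. The first claim follows from $\log x\le x-1$. Put $w=\int\log x\,F_\tau(dx)>0$. By the Cauchy–Schwarz inequality, $w\le\theta\sqrt{2(1+d)}<\infty$. The function

$$\log\frac{dP_w}{dP_a}(x)=\log\frac aw+\left(\frac1a-\frac1w\right)\log x$$

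has $F_\tau$-mean $\mathcal K(w,a)$. Therefore $\mathcal K(F_\tau,P_a)=\mathcal K(F_\tau,P_w)+\mathcal K(w,a)$. The left side is finite at $a=\theta$, so it is finite for all $a$, and its unique minimizer is $a=w$. Thus $w=\theta_\tau(F)$. □

## REFERENCES

[1] BOUCHERON, S. and THOMAS, M. (2015). Tail index estimation, concentration and adaptivity. *Electron. J. Stat.* **9** 2751–2792.

[2] CHERNOFF, H. (1952). A measure of asymptotic efficiency for tests of a hypothesis based on the sum of observations. *Ann. Math. Statist.* **23** 493–507.

[3] DREES, H. and KAUFMANN, E. (1998). Selecting the optimal sample fraction in univariate extreme value estimation. *Stochastic Process. Appl.* **75** 149–172.

[4] GRAMA, I. and JAUNÂTRE, K. (2018). Estimation of extreme survival probabilities with Cox model. arXiv:1805.01638.

[5] GRAMA, I. and SPOKOINY, V. (2007). Pareto approximation of the tail by local exponential modeling. *Bul. Acad. Ştiinţe Repub. Mold. Mat.* no. 1, 3–24.

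[6] GRAMA, I. and SPOKOINY, V. (2008). Statistics of extremes by oracle estimation. *Ann. Statist.* **36** 1619–1648.

[7] HILL, B. M. (1975). A simple general approach to inference about the tail of a distribution. *Ann. Statist.* **3** 1163–1174.

[8] LEDERER, J., SABOURIN, A. and TAHERI, M. (2025). Adaptive tail index estimation: minimal assumptions and non-asymptotic guarantees. arXiv:2505.22371.

[9] LEPSKI, O. V. (1990). One problem of adaptive estimation in Gaussian white noise. *Teor. Veroyatnost. i Primenen.* **35** 459–470.

[10] POLZEHL, J. and SPOKOINY, V. (2006). Propagation-separation approach for local likelihood estimation. *Probab. Theory Related Fields* **135** 335–362.

[11] RÉNYI, A. (1953). On the theory of order statistics. *Acta Math. Acad. Sci. Hungar.* **4** 191–231.

[12] SPOKOINY, V. (2009). Multiscale local change point detection with applications to value-at-risk. *Ann. Statist.* **37** 1405–1436.
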